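\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\operatorname}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\alc}{\mathfrak{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\rk}{\op{rk}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Vol}{\op{Vol}}
\newcommand{\CS}{\op{CS}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The order of growth in the Witten asymptotic conjecture for Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a closed oriented Seifert manifold with nonzero Euler number, and $G$ a compact simple simply connected group. We prove that every component of the moduli space of flat $G$-connections on $S$ makes a nonzero contribution to the large level asymptotics of the Witten-Reshetikhin-Turaev invariant, and we determine the exact order of this contribution. The component may be singular or everywhere degenerate, and the base may be non-orientable. The exponent is that of Freed and Gompf, corrected by a quarter of the rank of a cup product. For an orientable base, the leading coefficient is a symplectic volume times an integral with quartic exponent. The same expression accounts for the singular term found by Charles.
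\end{abstract}

According to Witten \cite{Wi}, the quantum invariant $Z_k(M)$ of a closed 3-manifold behaves, for large $k$, like a sum of oscillating terms attached to the flat connections on $M$. Freed and Gompf \cite{FG} predicted that a connection $\rho$ contributes with the order $k^{(h^1-h^0)/2}$, where $h^i=\dim H^i(M,\op{ad}\rho)$. Andersen's growth rate conjecture \cite{Oh} extends this prediction to the components of the moduli space, by using generic values of $h^1-h^0$.

Charles \cite{Ch} computed the exponents and the leading coefficients for the group $\op{SU}(2)$ and the Seifert manifolds with nonzero Euler number, one exceptional fiber and an orientable base of genus $g\geqslant 2$. All components of these moduli spaces are generically non-degenerate. He also found an additional term of order $k^{2g-3/2}$, caused by the singularities, and left its geometric meaning open.

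With several exceptional fibers, a component can be degenerate at all of its points, and the quadratic approximation behind the formula of Freed and Gompf breaks down. In this paper we find the order of every component, for every group and every Seifert manifold with nonzero Euler number.

\subsubsection*{Statement of the main result}

Let $G$ be compact, simple and simply connected. Let $Z_k$ be the Witten-Reshetikhin-Turaev (WRT) invariant at level $k-h^\vee$, with $Z_k(S^1\times S^2)=1$. Let $S$ be a closed oriented Seifert manifold with unnormalized invariants $(a_1,b_1),\dots,(a_q,b_q)$, where $a_j\geqslant1$, and assume that
$$e=-\textstyle\sum_j b_j/a_j\neq0 .$$
The base is an orientable surface of genus $g\geqslant 0$, or a connected sum of $c\geqslant1$ projective planes. We put $c=0$ in the first case and $g=0$ in the second. We remove from $Z_k(S)$ a framing factor $e^{i(A+B/k)}$, with $A,B$ real, so that (\ref{eq:Z}) below holds exactly.

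Let $\mo(S)=\op{Hom}(\pi_1S,G)/G$ and $X=\pi_0(\mo(S))$. The Chern-Simons invariant is a map $\CS:X\to\R/\Z$. Let $h\in\pi_1S$ be the regular fiber and $\Pi=\pi_1S/\la h\ra$ the orbifold group of the base. Given $\rho$, let $K$ be the centralizer of $\rho(h)$. The group $\Pi$ acts on its Lie algebra $\kk$, and $H^i(S,\op{ad}\rho)=H^i(\Pi,\kk)$ for $i=0,1$ (Lemma \ref{lem:H1}). The Lie bracket gives a symmetric cup product
$$H^1(\Pi,\kk)\times H^1(\Pi,\kk)\to H^2(\Pi,\kk).$$
Let $V_0\subset H^1(\Pi,\kk)$ be the kernel of this pairing and $\rk(\rho)$ the codimension of $V_0$. Set
$$n_0(\rho)=\frac{h^1-h^0}{2},\qquad n(\rho)=n_0(\rho)-\frac{\rk(\rho)}{4},\qquad n(x)=\max_{\rho\in x}n(\rho)\quad (x\in X).$$
Let $E_0\subset x$ be the set where this maximum is attained. Let $E_{i+1}$ be the set of points of $E_i$ that are limits of points of $E_i$ with a strictly smaller $n_0$. Let $\kappa(x)$ be the largest $i$ such that $E_i\neq\emptyset$.

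\begin{theo}\label{theo:main}
There is a full asymptotic expansion
$$Z_k(S)\sim\sum_{x\in X}e^{2\pi ik\CS(x)}Z_x(k),$$
where $Z_x(k)$ is a formal series in rational powers of $k$ and integer powers of $\log k$. For every $x\in X$, the leading term of $Z_x(k)$ is
$$a(x)\,k^{n(x)}(\log k)^{\kappa(x)}\qquad\text{with } a(x)\neq0 .$$
\end{theo}

The series $Z_x$ is the expansion of an explicit integral over a neighborhood of $x$, given in Proposition \ref{prop:int}, and $a(x)$ is given by (\ref{eq:a}).

When the base is orientable we can say more. Then $x$ is a stratified symplectic space, with an open dense connected stratum. Let $d$ be the dimension of this stratum and $\Vol(x)$ its symplectic volume. Take $\rho$ in this stratum, and let $H$ be the centralizer of its image. The group $H$ acts on the symplectic orthogonal $V_1$ of $V_0$ in $H^1(\Pi,\kk)$, with a quadratic moment map $J$. For $\gamma\in G$, let $\DD(\gamma)^2$ be the product of the nonzero eigenvalues of $1-\Ad\gamma$, with $\DD(\gamma)>0$. Let $o_j$ be the $j$-th exceptional fiber and $L_j$ the centralizer of $\rho(o_j)$.

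\begin{theo}\label{theo:or}
Assume that the base is orientable. Then each $Z_x$ is a Laurent series in $k^{-1/2}$. With $\rho$ as above, $\rk(\rho)=h^1-d$ and
\begin{gather}
n(x)=n(\rho)=\frac{h^1+d}{4}-\frac{h^0}{2},\notag\\
a(x)=\tau(x)\Bigl(\frac ie\Bigr)^{\frac{h^0}{2}-\frac{\rk(\rho)}{4}}\;\frac{\Vol(x)}{\vol H}\int_{V_1}e^{-\pi|J(w)|^2}dw .\label{eq:main}
\end{gather}
Here the volume and the integral are finite and positive, and $\tau(x)$ is the product of a fourth root of unity, given in (\ref{eq:tau}), with
$$\DD(\rho(h))^{2-2g-q}\prod_j a_j^{-\frac12\dim L_j}\,\DD(\rho(o_j)).$$
\end{theo}

Powers of $i/e$ are principal values, and $dw$ is the Liouville measure. So for an orientable base the exponent of Freed and Gompf is correct if $h^1=d$, and too large in all other cases. Section \ref{sec:ex} contains manifolds whose whole invariant grows more slowly than they predict, and a manifold over $\R P^2$ with $|Z_k|\sim Ck^{1/2}\log k$.

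The same formulas describe the singular term of \cite{Ch}.

\begin{prop}\label{prop:sing}
Let $G=\op{SU}(2)$, $c=0$, $g\geqslant2$ and $q=1$. Let $x$ be a component containing a central representation. The part of $Z_x$ made of non-integer powers of $k$ begins with $b_0k^{n(\rho)}$, where $\rho\in x$ is abelian and not central. The coefficient $b_0$ is the right-hand side of (\ref{eq:main}) evaluated on the abelian stratum, the divergent integral over $V_1$ being replaced by its finite part.
\end{prop}

Three questions are not settled here. We do not treat $e=0$, where the positivity on which our proof rests is lost. We do not compare the phase of $a(x)$ with the spectral flow. Finally, we do not exclude cancellations between different components with the same Chern-Simons invariant. Thus the largest of the orders $k^{n(x)}(\log k)^{\kappa(x)}$ always bounds $Z_k(S)$. It is attained along a subsequence as soon as, for one value of $\CS$, the coefficients $a(x)$ of that order have a nonzero sum.

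\subsubsection*{Comparison with earlier results}

For $\op{SU}(2)$, expansions of the invariants of Seifert manifolds go back to Rozansky \cite{Ro}, whose residue formulas include degenerate reducible connections. Hansen \cite{Ha} supplied the analytic estimates, for orientable bases and non-orientable bases of even genus. For Seifert homology spheres, Andersen, Han, Li, Misteg{\aa}rd, Sauzin and Sun \cite{AHL} proved that only Chern-Simons invariants occur as phases, and bounded the degrees from above. Murakami \cite{Mu} obtained expansions for negative definite plumbings. For general groups, Hansen and Takata \cite{HT} found the finite sum from which we start, and treated lens spaces. Mapping tori of finite order, which have $e=0$, are studied in \cite{An,AH}. Charles and Jeffrey \cite{CJ} identified the factor $|\tau|$, at irreducible representations, with the ratio of the torsion density to the symplectic one.

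The point of the present paper is not the existence of an expansion. It is the exact order and the non-vanishing of every contribution, with no hypothesis on the component, together with (\ref{eq:main}).

Two ideas are borrowed. Beasley and Witten \cite{BW} argued with path integrals that Chern-Simons theory on a Seifert manifold is governed by the square of a moment map. Liu \cite{Li} studied moduli spaces by pulling back the heat kernel by a product of commutators. Integrals of this type at a singular value of the moment map are studied in \cite{JKKW,KR}.

\subsubsection*{Sketch of the proof}

The invariant is a sum over the points $\theta$ of a lattice in the alcove, and $\exp\theta$ plays the role of $\rho(h)$. Near a given $\theta$, we read this sum as a character expansion on the centralizer $K$ of $\exp\theta$. It becomes an integral over the space $N$ of possible images of the generators of $\pi_1S$, with phase $-\pi k|\xi|^2/e$. Here $\xi$ is the logarithm of the surface relation.

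This phase has a constant sign, and the leading amplitude is constant on $\{\xi=0\}$. No cancellation can therefore occur inside a component, and the order is read off from the positive integral $\int e^{-t|\xi|^2}$. In suitable coordinates the equations $\xi=0$ are linear or quadratic, so this integral can be estimated by scaling. Each linear equation costs a factor $t^{-1/2}$, and each variable that enters the quadratic equations costs $t^{-1/4}$.

\subsubsection*{Outline of the paper}

Section \ref{sec:wrt} recalls the formula for $Z_k(S)$. Section \ref{sec:char} describes the character variety and its Chern-Simons invariants. Section \ref{sec:int} turns the sum into oscillatory integrals, and Section \ref{sec:sp} estimates such integrals. The two theorems are proved in Section \ref{sec:proof}. Section \ref{sec:ex} contains the proof of Proposition \ref{prop:sing} and the examples.

\section{The WRT invariant of a Seifert manifold}\label{sec:wrt}

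Let $T\subset G$ be a maximal torus, $r$ its dimension, $\tg$ its Lie algebra and $\Lambda=\ker\exp\subset\tg$. We use the invariant inner product for which the shortest nonzero vectors of $\Lambda$ have length $\sqrt2$. Then $\Lambda$ is even, and its dual $P$ is the weight lattice. Roots are normalized so that $\Ad\exp\theta$ has the eigenvalues $e^{2\pi i\alpha(\theta)}$. Let $R^+$ be the set of positive roots, and $\delta$, $\delta^\vee$ the half sums of the positive roots and coroots. Let $W$ be the Weyl group, $w_0$ its longest element, $\theta^*=-w_0\theta$, and $\alc$ the closed alcove. Put
$$\Delta(\theta)=\prod_{\alpha\in R^+}2\sin\pi\alpha(\theta)=i^{-|R^+|}\sum_{w\in W}\det w\;e^{2\pi i\la w\delta,\theta\ra}.$$
The symbol $\vol$ denotes Riemannian volume. Let $L\supset T$ be a connected subgroup with positive roots $R_L^+$. Write $\varpi_L$ for their product and $\delta_L$ for their half sum. Then
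\begin{equation}\label{eq:vol}
\vol T/\vol L=(2\pi)^{|R_L^+|}\,\varpi_L(\delta_L).
\end{equation}

Choose integers $b_j^*$ with $b_jb_j^*\equiv1$ modulo $a_j$. For $\theta\in\tg$ and $\nu\in\Lambda$ define
$$u_j=-\frac{b_j\theta+\nu}{a_j},\qquad t_j=\frac{\theta+b_j^*\nu}{a_j},\qquad \varphi_j(\theta,\nu)=\tfrac12\bigl(\la\theta,u_j\ra-\la\nu,t_j\ra\bigr).$$
For $\gamma\in\Lambda$ and $y\in\tg$, a direct computation gives
\begin{gather}
\varphi_j(\theta+\gamma,\nu-b_j\gamma)\equiv\varphi_j(\theta,\nu),\quad \varphi_j(\theta,\nu+a_j\gamma)\equiv\varphi_j(\theta,\nu)-\la\theta,\gamma\ra \mod\Z,\label{eq:per}\\
\varphi_j(\theta+y,\nu)=\varphi_j(\theta,\nu)+\la u_j,y\ra-b_j|y|^2/2a_j.\label{eq:taylor}
\end{gather}
For $\lambda\in P$, set $\epsilon(\lambda)=e^{2\pi i\la\lambda-\delta,\delta^\vee\ra}$ if $\lambda^*=\lambda$, and $\epsilon(\lambda)=0$ otherwise. By convention $\epsilon^0=1$. Let $m=2g+c+q-2$.

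\begin{theo}[Hansen, Takata \cite{HT}]
Up to a factor $e^{i(A+B/k)}$, with $A$ and $B$ real and independent of $k$,
\begin{equation}\label{eq:Z}
Z_k(S)=\frac{\bigl(k^r(\vol T)^2\bigr)^{g+\frac c2-1}}{(a_1\cdots a_q)^{r/2}}\sum_{\theta\in\op{int}\alc\,\cap\, k^{-1}P}\epsilon(k\theta)^c\,\Delta(\theta)^{-m}\prod_{j=1}^qf_j(\theta),
\end{equation}
where $f_j(\theta)=\sum_{\nu\in\Lambda/a_j\Lambda}\Delta(t_j)\,e^{2\pi ik\varphi_j(\theta,\nu)}$.
\end{theo}

We have carried out the sums over $W$ in \cite{HT} with the denominator formula. The sign $\epsilon(\lambda)$ is the Frobenius-Schur indicator of the simple object labeled by $\lambda$. It is constant when the quantum parameter is deformed to $1$, which gives the classical value above. Adding a pair $(a_j,b_j)=(1,0)$ does not change (\ref{eq:Z}), so we assume $q\geqslant2$ when convenient.

\section{Character varieties and Chern-Simons invariants}\label{sec:char}

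\subsection{Representations}

The group $\pi_1S$ has generators $h$, $A_i,B_i$ ($i\leqslant g$), $Y_i$ ($i\leqslant c$) and $Q_j$. The element $h$ commutes with the $A_i$, $B_i$, $Q_j$, and the other relations are
$$Y_ihY_i^{-1}=h^{-1},\qquad Q_j^{a_j}h^{b_j}=1,\qquad \prod[A_i,B_i]\prod Y_i^2\prod Q_j=1.$$

\begin{lem}\label{lem:H1}
We have $H^i(S,\op{ad}\rho)=H^i(\Pi,\kk)$ for $i=0,1$. The conjugacy class of $\rho(h)$ is constant on each component of $\mo(S)$.
\end{lem}

\begin{proof}
The case $i=0$ is clear. Let $f$ be a 1-cocycle. Subtracting a coboundary, we may assume that $v=f(h)$ lies in $\kk$. Let $\gamma\in\pi_1S$ and write $\gamma h\gamma^{-1}=h^{\pm1}$. Then
$$(1-h^{\pm1})f(\gamma)=\pm v-\gamma v .$$
The left side is in $\kk^\perp$ and the right side is in $\kk$, so both vanish. Hence $f$ has values in $\kk$, and $\la v,f\ra$ is a cocycle for the sign character. The latter vanishes on $[A_i,B_i]$ and $Y_i^2$, and equals $-b_j|v|^2/a_j$ on $Q_j$. The last relation gives $e|v|^2=0$. So $v=0$ and $f$ comes from $\Pi$. A coboundary vanishes on $h$ exactly when it is the coboundary of an element of $\kk$, and the first claim follows.

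The derivative of a path of representations is a cocycle, and we have just seen that its value on $h$ lies in the image of $1-\Ad\rho(h)$. This proves the second claim.
\end{proof}

Fix $\theta\in\alc$, with $\theta^*=\theta$ if $c>0$. The centralizer $K$ of $\exp\theta$ is connected, because $G$ is simply connected. Its roots are those with $\alpha(\theta)\in\Z$. Let $R_K^+$ consist of those that are nonnegative on $\alc-\theta$. Put $p=|R_K^+|$ and $D=\dim K=r+2p$. Let $W_K$ be the Weyl group of $K$ and $\tilde K$ its universal cover. The kernel of $\tilde K\to K$ is $\exp\Lambda$.

If $c>0$, let $s\in G$ be a representative of $w_0$ with $s^2=\exp\delta^\vee$, for instance the Weyl element of a principal $\op{SU}(2)$. The elements that invert $\exp\theta$ form the coset $Ks$. Conjugation by $s$ lifts to an involution $\sigma$ of $\tilde K$. It sends $\theta$ to $-\theta$ and $R_K^+$ to $-R_K^+$.

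The solutions $Q\in K$ of $Q^{a_j}\exp(b_j\theta)=1$ form finitely many conjugacy classes $C_j$, represented by the elements $\exp u_j(\theta,\nu_j)$ with $\nu_j\in\Lambda$. The exceptional fiber $o_j$ then has holonomy $\exp t_j$. This element generates the same group as $\exp u_j$ and $\exp\theta$. So the centralizer of $\exp u_j$ in $K$ is the centralizer $L_j$ of $\exp t_j$ in $G$, and it is connected. Let $W_j$ be its Weyl group and $p_j$ its number of positive roots. For each choice of classes, consider
$$N=K^{2g}\times(Ks)^c\times C_1\times\dots\times C_q,\qquad \Phi=\prod[A_i,B_i]\prod Y_i^2\prod Q_j:N\to K,$$
and put $\xi=\log\Phi$ near $\Phi^{-1}(1)$. The components $x\in X$ on which $\rho(h)$ is conjugate to $\exp\theta$ correspond bijectively to the components $\hat x$ of the sets $\Phi^{-1}(1)$, and $x=\hat x/K$.

We give $N$ the product $dz$ of the Riemannian measures on $K$ and $Ks$ with the invariant measures on the $C_j$ of total mass
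$$\Vol C_j=\DD_K(\exp u_j)\vol K/\vol L_j .$$
Here $\DD_K$ is the analogue of $\DD$ for $K$.

Having chosen the $\nu_j$, we lift $\Phi$ to $\tilde K$ as follows. Commutators lift canonically. We lift $Q_j$ to a conjugate of $\exp u_j\in\tilde K$. For $Y_i=ys$, we lift $Y_i^2$ to $\tilde y\,\sigma(\tilde y)\exp\delta^\vee$. The product $\tilde\Phi$ is well defined if $c=0$, and defined modulo $\exp((1+\sigma)\Lambda)$ if $c>0$.

\subsection{Chern-Simons invariant}

We set $\CS(A)=\int_S\frac12\la A\wedge dA\ra+\frac16\la A\wedge[A\wedge A]\ra\in\R/\Z$. The overall sign is a matter of convention. We integrate with the orientation for which $(Q_j,h)$ is a positive basis on the boundary of the complement of the $o_j$. The next computation follows the method of \cite{KK}.

\begin{lem}\label{lem:CS}
If $\rho\in N$ and $\tilde\Phi(\rho)=\exp\gamma$ with $\gamma\in\Lambda$, then
$$\CS(\rho)\equiv c\la\theta,\delta^\vee\ra+\textstyle\sum_j\varphi_j(\theta,\nu_j)-\la\theta,\gamma\ra \mod \Z.$$
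\end{lem}

\begin{proof}
Replacing $\nu_1$ by $\nu_1+a_1\gamma$ and using (\ref{eq:per}), we may assume $\gamma=0$. Remove $q$ solid tori from $S$. What remains is a circle bundle over a surface $\Sigma^\circ$. The restriction of $\rho$ to a section is a connection $B$ on a bundle over $\Sigma^\circ$, with structure group $K$, extended by $s$ along the orientation reversing loops. We trivialize it near the boundary so that $B$ is constant, with period $u_j$, on the $j$-th circle.

Any other connection on this bundle with the same form near the boundary defines a connection on $S$: keep the holonomy $\exp\theta$ along the fibers, and the flat connections on the solid tori. These connections form an affine space on which $\CS$ is constant. Indeed its variation is the integral of $\la F\wedge\dot A\ra$, and locally this 3-form is pulled back from a surface.

Bundles with such boundary trivializations are classified by $\pi_1K$, modulo the image of $1+\sigma$ if $c>0$, and the class of ours is $\tilde\Phi(\rho)=1$. So it carries the following connection. Write $\Sigma^\circ$ as the union of an orientable surface $\Sigma'$ and $c$ M\"obius bands. On each band, $B$ is flat with holonomy $s$. On $\Sigma'$, it is a $\tg$-valued form, constant near the boundary circles, with periods $\delta^\vee$ and $u_j$.

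On $\Sigma'\times S^1$ the resulting connection is $B+\theta\,d\phi$, with $\phi\in\R/\Z$. Its Chern-Simons integral is $\frac12\la\theta,c\delta^\vee+\sum u_j\ra$. On each remaining piece the connection is flat. Along a path of flat connections that are constant on the boundary torus, with periods $(v,v')$ in a basis oriented like $(Q_j,h)$, Stokes' formula shows that the integral has derivative $\frac12(\la v,\dot v'\ra-\la v',\dot v\ra)$. Over a M\"obius band use the path $(\delta^\vee,t\theta)$, $0\leqslant t\leqslant1$. On the $j$-th solid torus use the path $(-\nu_j,t\,t_j)$, in the basis formed by the meridian and a longitude. At $t=0$ these connections are pulled back from surfaces, so the integrals vanish. The pieces therefore contribute $\frac12\la\delta^\vee,\theta\ra$ and $-\frac12\la\nu_j,t_j\ra$. Adding up gives the formula.
\end{proof}

\subsection{Local equations}

\begin{lem}\label{lem:quad}
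Let $\rho\in\Phi^{-1}(1)$ and let $l$ be the rank of $d_\rho\xi$. Then $\dim N-l=D+2n_0(\rho)$. There are analytic coordinates $(\eta,v)\in\R^l\times\R^{\dim N-l}$ centered at $\rho$ in which the ideal generated by the components of $\xi$ is generated by those of $\eta$ and of a vector valued quadratic form in $v$. The kernel of this form has codimension $\rk(\rho)$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of a local Artin $\R$-algebra. The points of the germ $\{\xi=0\}$ with values in this algebra are the nonabelian cocycles $\Pi\to\exp(\kk\otimes\mathfrak m)$. Here we use $H^1(\Z/a_j,\kk)=0$ to replace the relation $Q_j^{a_j}h^{b_j}=1$ by the condition $Q_j\in C_j$. In particular $\ker d_\rho\xi$ is the space of 1-cocycles, whose dimension is $h^1+D-h^0$.

If $\Pi$ is finite, then $H^1(\Pi,\kk)=0$ and the germ is the smooth orbit of $\rho$. Otherwise the base orbifold is the quotient of an aspherical closed Riemann surface by a finite group $F$ of holomorphic and antiholomorphic maps. Let $\Omega$ be the differential graded Lie algebra of forms on this surface with values in the flat orthogonal bundle $\kk$. Holonomy identifies our cocycles with the flat connections defined by elements of $\Omega^F\otimes\mathfrak m$, modulo based gauge equivalence.

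Goldman and Millson \cite{GM} prove the following. If the algebra of forms is formal, compatibly with evaluation at a base point, then the germ is analytically isomorphic to
$$\{v\in H^1:[v\cup v]=0\}\times\kk/H^0 .$$
They obtain formality of $\Omega$ from the two quasi-isomorphisms
$$(\Omega,d)\leftarrow(\ker d^c,d)\rightarrow(\ker d^c/\op{im}d^c,0).$$
An element of $F$ sends $d^c$ to $\pm d^c$. So both maps are equivariant, and they remain quasi-isomorphisms on the $F$-invariants. Thus the result applies to $\Omega^F$, whose cohomology is $H^*(\Pi,\kk)$. Finally, two embeddings of an analytic germ in manifolds of the same dimension differ by a change of coordinates.
\end{proof}

\section{The invariant as a sum of oscillatory integrals}\label{sec:int}

Keep $\theta$ as above. Let $\psi$ be a smooth $W_K$-invariant function on $\tg$, supported in the ball of radius $\varepsilon$. Let $Z_k(\psi)$ be the sum (\ref{eq:Z}) in which the term indexed by $\theta+y$ is multiplied by $\psi(y)$. We always take $\varepsilon$ small enough, depending on $\theta$. A \emph{symbol} is a family of smooth functions, supported in a fixed compact set, with an expansion $f_0+k^{-1}f_1+\cdots$ in the $C^\infty$ topology.

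\subsection{Characters of $\tilde K$}

Write $y=\mu/k$. The sum $Z_k(\psi)$ runs over the set $P_k$ of those $\mu\in P-k\theta$ that are strictly dominant for $R_K^+$. Let $\pi_\mu$ be the irreducible representation of $\tilde K$ with highest weight $\mu-\delta_K$. Its dimension and character are
$$d_\mu=\frac{\varpi_K(\mu)}{\varpi_K(\delta_K)},\qquad \chi_\mu(\exp u)=\frac{\mathcal A_\mu(u)}{\mathcal A_{\delta_K}(u)},\qquad \mathcal A_\mu(u)=\sum_{w\in W_K}\det w\;e^{2\pi i\la w\mu,u\ra}.$$
The $\pi_\mu$, $\mu\in P_k$, are exactly the irreducible representations in which $\exp\gamma$, for $\gamma\in\Lambda$, acts by
$$\omega(\gamma)=e^{-2\pi i\la k\theta+\delta_K,\gamma\ra}.$$
If $c>0$, then $\omega$ is trivial on $(1+\sigma)\Lambda$, so $\chi_\mu\circ\tilde\Phi$ is well defined.

For $\zeta\in\tg^q$, define $\tilde\Phi_\zeta$ like $\tilde\Phi$, with $Q_j$ replaced by $g_j\exp(u_j+\zeta_j)g_j^{-1}$. We view it as a function on $K^{2g+c+q}$, a space that fibers over $N$. We write $\mathbb E$ for the average with respect to Haar measure.

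\begin{lem}\label{lem:frob}
For $\mu\in P_k$,
$$\mathbb E\,\chi_\mu(\tilde\Phi_\zeta)=d_\mu^{-m-1}\Bigl(\epsilon(k\theta+\mu)\,e^{-2\pi i\la k\theta+\delta_K-\delta,\delta^\vee\ra}\Bigr)^c\prod_j\chi_\mu(\exp(u_j+\zeta_j)).$$
\end{lem}

\begin{proof}
By Schur's relations, the average of $\pi_\mu$ on a commutator is $d_\mu^{-2}$, and its average on the conjugates of $u$ is $\chi_\mu(u)/d_\mu$. The average of $\pi_\mu(\tilde y\sigma(\tilde y))$ commutes with $\pi_\mu$, so it is a scalar. Its trace is the trace of the flip on the invariants of $\pi_\mu\otimes(\pi_\mu\circ\sigma)$. Now $\pi_\mu\circ\sigma$ is dual to $\pi_{\mu^*}$. So the invariants vanish unless $\mu=\mu^*$, in which case they form a line. A generator has a nonzero component on $v\otimes v$, where $v$ is a highest weight vector of $\pi_\mu$, hence a lowest weight vector of $\pi_\mu\circ\sigma$. The generator is therefore symmetric, and the scalar is $1/d_\mu$. Finally the central element $\exp\delta^\vee$ acts by $e^{2\pi i\la\mu-\delta_K,\delta^\vee\ra}$.
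\end{proof}

We now express the factors $f_j$ in terms of characters. The group $W_K$ acts on $\Lambda$ by $\nu\mapsto w\nu+b_j(w\theta-\theta)$. This changes $u_j$ into $wu_j$, and $t_j$ into $wt_j$ modulo $\Lambda$. By (\ref{eq:per}) it preserves $\varphi_j(\theta,\nu)$ modulo $\Z$. The orbits in $\Lambda/a_j\Lambda$ correspond to the classes $C_j$, and the stabilizers are the groups $W_j$. So by (\ref{eq:taylor}),
\begin{gather*}
f_j(\theta+\mu/k)=e^{-\pi ib_j|\mu|^2/ka_j}\sum_{C_j}e^{2\pi ik\varphi_j(\theta,\nu_j)}F_j(\mu),\\
F_j(\mu)=\frac1{|W_j|}\sum_{w\in W_K}\det w\;\Delta\Bigl(t_j+\frac{w\mu}{ka_j}\Bigr)e^{2\pi i\la u_j,w\mu\ra}.
\end{gather*}
Let $\Delta_K=i^{-p}\mathcal A_{\delta_K}$ be the analogue of $\Delta$ for $K$. The functions $\Delta(t_j+y)$ and $\Delta_K(u_j+y)$ vanish on the same hyperplanes near $y=0$. Hence their product has a constant sign there, and we set
$$\epsilon_j=i^{p-p_j}\op{sgn}\bigl(\Delta(t_j+y)\Delta_K(u_j+y)\bigr).$$

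\begin{lem}\label{lem:fiber}
There are functions $c_{j,w}$, analytic near $0$ and independent of $\mu$, such that
\begin{gather*}
F_j(\mu)=k^{-p_j}\sum_{w\in W}c_{j,w}(1/k)\,\chi_\mu\bigl(\exp(u_j+w\delta/ka_j)\bigr),\\
\sum_{w\in W}c_{j,w}(0)=\epsilon_j\,a_j^{-p_j}\,\DD(\exp t_j)\,\Vol C_j\,\frac{\vol T}{\vol K}.
\end{gather*}
Each $k^{-p_j}c_{j,w}(1/k)$ is a constant multiple of $\mathcal A_{\delta_K}(u_j+w\delta/ka_j)$.
\end{lem}

\begin{proof}
Expanding $\Delta$ as a sum over $W$ writes $F_j(\mu)$ as a linear combination, with constant coefficients, of the $\mathcal A_\mu(u_j+w\delta/ka_j)$. Since $\mathcal A_\mu=\mathcal A_{\delta_K}\chi_\mu$ and $\mathcal A_{\delta_K}$ vanishes to order $p_j$ at $u_j$, this gives the first formula, for every strictly dominant weight $\mu$ of $\tilde K$. Taking $\mu=\delta_K$, we get $\sum c_{j,w}(0)=\lim k^{p_j}F_j(\delta_K)$.

Let $\varpi_j=\varpi_{L_j}$. Up to terms of higher order in $y$,
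\begin{align*}
\Delta(t_j+y/a_j)&=\pm(2\pi/a_j)^{p_j}\,\DD(\exp t_j)\,\varpi_j(y),\\
\mathcal A_{\delta_K}(u_j+y)&=\pm i^p(2\pi)^{p_j}\,\DD_K(\exp u_j)\,\varpi_j(y).
\end{align*}
By the first line, the limit is $\pm(2\pi/a_j)^{p_j}\DD(\exp t_j)|W_j|^{-1}$ times the value of $\varpi_j(\partial/2\pi i)\mathcal A_{\delta_K}$ at $u_j$. We conclude with the second line, the identity $\varpi_j(\partial)\varpi_j=|W_j|\varpi_j(\delta_{L_j})$, and (\ref{eq:vol}).
\end{proof}

\subsection{The Schr\"odinger kernel}

The function
$$\vartheta(y)=\psi(y)\Bigl(\frac{(2\pi)^p\,\DD(\exp\theta)\,\varpi_K(y)}{\Delta(\theta+y)}\Bigr)^m$$
is smooth and $W_K$-invariant, and $\vartheta(0)=\psi(0)$. By (\ref{eq:vol}),
\begin{equation}\label{eq:den}
\psi(y)\Delta(\theta+y)^{-m}=\Bigl(\frac{k^p\vol K}{\DD(\exp\theta)\vol T}\Bigr)^md_\mu^{-m}\,\vartheta(y).
\end{equation}
Consider the class function on $\tilde K$
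$$\Psi_k=\sum_{\mu\in P_k}\vartheta(\mu/k)\,e^{\pi ie|\mu|^2/k}\,d_\mu\,\chi_\mu .$$

\begin{lem}\label{lem:kernel}
Up to a uniform $\bigo(k^{-\infty})$, the function $\Psi_k$ is supported by the points $\exp\gamma\exp\xi$ with $\gamma\in\Lambda$, $\xi\in\kk$, $|\xi|<3|e|\varepsilon$, and
$$\Psi_k(\exp\gamma\exp\xi)=\omega(\gamma)\vol K\,(ik/e)^{D/2}\,e^{-\pi ik|\xi|^2/e}\,f(\xi,k),$$
where $f$ is an invariant symbol with $f_0(0)=\psi(0)$.
\end{lem}

\begin{proof}
Extend $\vartheta$ to a smooth invariant function on $\kk$. Let
$$G_k(v)=\vartheta(v/k)e^{\pi ie|v|^2/k},\qquad \hat G_k(\xi)=\int_\kk e^{2\pi i\la v,\xi\ra}G_k(v)\,dv .$$
By the stationary phase lemma for a quadratic phase, $\hat G_k$ is the product of $(ik/e)^{D/2}e^{-\pi ik|\xi|^2/e}$ with a function that has a $C^\infty$ expansion starting with $\vartheta(-\xi/e)$. By integration by parts, it is $\bigo(k^{-\infty})$ in all Schwartz seminorms on $|\xi|\geqslant2|e|\varepsilon$. Let $\phi$ be a radial cutoff, equal to $1$ on $|\xi|\leqslant 2|e|\varepsilon$ and supported in $|\xi|<3|e|\varepsilon$. Let $\jmath^{\,2}$ be the Jacobian of the exponential map. Define
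$$\Psi'_k(\exp\gamma\exp\xi)=\omega(\gamma)\vol K\;\phi(\xi)\hat G_k(\xi)/\jmath(\xi),$$
and $\Psi_k'=0$ elsewhere.

Kirillov's formula states that $\jmath(\xi)\chi_\mu(\exp\xi)/d_\mu$ is the average of $e^{2\pi i\la\cdot,\xi\ra}$ on the orbit of $\mu$. So the coefficient of $d_\mu\chi_\mu$ in the Peter-Weyl expansion of $\Psi_k'$ is
$$\int_\kk\phi(\xi)\hat G_k(\xi)e^{-2\pi i\la\mu,\xi\ra}d\xi=G_k(\mu)+\bigo\bigl(k^{-M}(1+|\mu|)^{-M}\bigr)$$
for every $M$. Summing over $P_k$ gives $\Psi_k-\Psi_k'=\bigo(k^{-\infty})$.
\end{proof}

\subsection{The local formula}

For a component $\hat x$ of $\Phi^{-1}(1)\subset N$, choose the $\nu_j$ so that $\tilde\Phi=1$ on $\hat x$, and put
\begin{equation}\label{eq:tau}
\tau(x)=e^{2\pi ic\la\delta_K-\delta,\delta^\vee\ra}\,\DD(\exp\theta)^{-m}\prod_j\epsilon_j\,a_j^{-\frac12\dim L_j}\,\DD(\exp t_j)\neq0 .
\end{equation}
Choose small disjoint neighborhoods $U_x$ of the $\hat x$. An analytic function has finitely many critical values on a compact set. So we may assume that $0$ is the only critical value of $|\xi|^2$ on $U_x$.

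\begin{prop}\label{prop:int}
If $\varepsilon$ is small enough, then $Z_k(\psi)=\sum_xe^{2\pi ik\CS(x)}I_x(k)+\bigo(k^{-\infty})$. The sum runs over the components on which $\rho(h)$ is conjugate to $\exp\theta$, and
$$I_x(k)=\frac{\tau(x)}{\vol K}\Bigl(\frac ie\Bigr)^{\frac D2}k^{\frac{\dim N-D}{2}}\int_{U_x}e^{-\pi ik|\xi(z)|^2/e}f(z,k)\,dz ,$$
where $f$ is a symbol with $f_0=\psi(0)$ on $\hat x$.
\end{prop}

\begin{proof}
Insert (\ref{eq:den}) and Lemma \ref{lem:fiber} into $Z_k(\psi)$, and use Lemma \ref{lem:frob}. The classes $C_1,\dots,C_q$ contribute
\begin{multline}\label{eq:exact}
\frac{\bigl(k^r(\vol T)^2\bigr)^{g+\frac c2-1}}{(a_1\cdots a_q)^{r/2}}\Bigl(\frac{k^p\vol K}{\DD(\exp\theta)\vol T}\Bigr)^m e^{2\pi ic\la k\theta+\delta_K-\delta,\delta^\vee\ra}e^{2\pi ik\sum\varphi_j(\theta,\nu_j)}\\
\times\sum_{w\in W^q}\Bigl(\prod_jk^{-p_j}c_{j,w_j}(1/k)\Bigr)\,\mathbb E\,\Psi_k(\tilde\Phi_\zeta),\qquad\zeta_j=\frac{w_j\delta}{ka_j}.
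\end{multline}
For $\varepsilon$ small and $k$ large, Lemma \ref{lem:kernel} shows that only the points lying over the $U_x$ contribute. In particular (\ref{eq:exact}) is $\bigo(k^{-\infty})$ if $\Phi^{-1}(1)$ is empty.

The whole expression (\ref{eq:exact}) does not depend on the representatives $\nu_j$. To examine the part over $U_x$, change them by elements of $a_j\Lambda$ so that $\tilde\Phi=1$ on $\hat x$. This multiplies $\Psi_k(\tilde\Phi_\zeta)$ by a value of $\omega$, and the factors in front of it by the inverse value. By Lemma \ref{lem:CS}, the oscillating factor in the first line is now $e^{2\pi ik\CS(x)}$. Over $U_x$ we have $\tilde\Phi_\zeta=\exp(\xi+\xi_1/k)$, where $\xi_1$ depends smoothly on the point and on $1/k$. Therefore
$$e^{-\pi ik|\xi+\xi_1/k|^2/e}=e^{-\pi ik|\xi|^2/e}\,e^{-\pi i(2\la\xi,\xi_1\ra+|\xi_1|^2/k)/e}.$$
The last factor has a $C^\infty$ expansion whose first term is $1$ where $\xi=0$. We absorb it in the symbol, and integrate along the fibers of $K^{2g+c+q}\to N$.

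It remains to collect the constants, using Lemma \ref{lem:fiber}. The total mass of $dz$ is $(\vol K)^{2g+c}\prod\Vol C_j$. The powers of $\vol T$ cancel, and those of $\vol K$ leave $(\vol K)^{-1}$. Since $\dim N=(2g+c)D+2\sum(p-p_j)$, the exponent of $k$ is
$$r(g+\tfrac c2-1)+pm-\textstyle\sum p_j+\frac D2=\frac12(\dim N-D).\qedhere$$
\end{proof}

\section{Singular stationary phase}\label{sec:sp}

In this section, $\xi$ is an analytic map from a manifold $N$ to a Euclidean space, $Z$ is a compact component of $\xi^{-1}(0)$, and $U$ is a small neighborhood of $Z$.

We use a standard consequence of the resolution of singularities \cite[Chapter 7]{AGV}. For $f\in C_0^\infty(U)$, the integral $\int e^{-\pi t|\xi|^2}f\,dz$ has an asymptotic expansion as $t\to+\infty$ in terms $t^{-b}(\log t)^j$. The exponents $b$ lie in finitely many rational arithmetic progressions, and $j$ is bounded. The same expansion holds when $t$ tends to infinity along the imaginary axis. So it is enough to study real $t$.

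\subsection{Quadratic singularities}

Assume that near each $z\in Z$ there are coordinates $(\eta,v_0,w)\in\R^{l(z)}\times\R^{d_0}\times\R^{\rk(z)}$ in which the ideal of $\xi$ is generated by $\eta$ and by a vector valued quadratic form $J(w)$ with zero kernel. The integer $l(z)$ is the rank of $d_z\xi$. The integer $\rk(z)$ is the rank of the intrinsic second derivative, a pairing on $\ker d_z\xi$ with values in $\op{coker}d_z\xi$. Both depend only on the ideal. Put
$$\beta(z)=\tfrac12l(z)+\tfrac14\rk(z),\qquad\beta=\min_Z\beta(z).$$
Let $E_0=\{\beta(z)=\beta\}$. Let $E_{i+1}$ be the set of points of $E_i$ that are limits of points of $E_i$ with a strictly larger $l$. Let $\kappa=\max\{i:E_i\neq\emptyset\}$. We write $\asymp$ for two-sided bounds with positive constants.

\begin{prop}\label{prop:order}
As $t\to+\infty$, we have $\int_Ue^{-t|\xi|^2}dz\asymp t^{-\beta}(\log t)^\kappa$.
\end{prop}

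\begin{proof}
Let $i(z)$ be the largest $i$ such that $z\in\overline{E_i}$, with $i(z)=-1$ if there is none. We claim that the integral over a small neighborhood of $z$ is $\asymp t^{-\beta}(\log t)^{i(z)}$ if $i(z)\geqslant0$, and is $\bigo(t^{-\beta'})$ for some $\beta'>\beta$ if $i(z)=-1$. The proposition follows by compactness. We prove the claim by descending induction on $l=l(z)$.

In the coordinates above, $|\xi|^2\asymp|\eta|^2+|J(w)|^2$. The estimates are unaffected when $t$ is multiplied by a constant. If $\rk(z)=0$ the claim is clear. Otherwise we must estimate $t^{-l/2}$ times
\begin{equation}\label{eq:dyadic}
\int_{|w|<\varepsilon}e^{-t|J(w)|^2}dw=\sum_{j\geqslant0}16^{-j\rk(z)/4}\,\mathcal T(16^{-j}t),
\end{equation}
where $\mathcal T(t)$ is the same integral over the shell $\varepsilon/2\leqslant|w|<\varepsilon$.

The ideal is invariant under translations of $v_0$ and dilations of $w$, so the same holds locally for the sets $E_i$. The zeros with $w=0$ have the same $l$ and $\rk$ as $z$. The zeros with $w\neq0$ have a larger $l$, because $d_wJ\neq0$. Let $i'$ be the maximum of $i(\cdot)$ on the latter zeros, or $-1$ if there are none. It follows from the definitions that
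$$i(z)=i'+1\ \text{ if } z\in E_0,\qquad i(z)=i'\ \text{ otherwise}.$$
Put $b=\beta-l/2$. Then $b\leqslant\rk(z)/4$, with equality if and only if $z\in E_0$. Apply the induction hypothesis at the zeros in the closed shell. For $t\geqslant1$ we get $\mathcal T(t)\asymp t^{-b}(1+\log t)^{i'}$ if $i'\geqslant0$, and $\mathcal T(t)=\bigo(t^{-b'})$ with $b'>b$ if $i'=-1$. For $t\leqslant1$ we have $\mathcal T(t)\asymp1$.

The terms of (\ref{eq:dyadic}) with $16^j\geqslant t$ thus have a sum $\asymp t^{-\rk(z)/4}$. If $i'\geqslant0$, the other terms have a sum
$$\asymp t^{-b}\sum_{16^j<t}16^{-j(\rk(z)/4-b)}\bigl(1+\log(16^{-j}t)\bigr)^{i'}.$$
This is $\asymp t^{-b}(\log t)^{i'+1}$ if $z\in E_0$, and $\asymp t^{-b}(\log t)^{i'}$ if not. If $i'=-1$, their sum is $\bigo(t^{-b})$ when $z\in E_0$. When $z\notin E_0$ we may take $b'<\rk(z)/4$, and their sum is $\bigo(t^{-b'})$. The claim follows in all cases.
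\end{proof}

\subsection{Moment maps}

Assume moreover that $U$ is symplectic, that $dz$ is its Liouville measure, and that $\xi$ is the moment map of an action of a compact connected group $K$. We use two results of \cite{SL}.

First, $Z/K$ has a unique open stratum, which is dense and connected. Let $d$ be its dimension and $\Vol(Z/K)$ its symplectic volume. The points of $Z$ above it are called principal.

Second, let $z\in Z$ have stabilizer $H$ and symplectic slice $V$. A neighborhood of its orbit is isomorphic to a neighborhood of the zero section of $K\times_H(\mathfrak h^\perp\times V)$, with moment map
$$\xi[g,\eta,v]=\Ad_g(\eta+J(v)).$$
Here $J:V\to\mathfrak h$ is the quadratic moment map. Its kernel $V_0$ is the subspace annihilated by $\mathfrak h$. Let $V_1$ be the symplectic orthogonal of $V_0$.

\begin{prop}\label{prop:moment}
We have $\kappa=0$ and $\beta=(\dim N-d)/4$. Every principal point belongs to $E_0$. With $H$ and $V_1$ taken at such a point,
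$$\lim_{t\to+\infty}t^\beta\int_Ue^{-\pi t|\xi|^2}dz=\frac{\vol K}{\vol H}\Vol(Z/K)\int_{V_1}e^{-\pi|J(w)|^2}dw,$$
and the right-hand side is finite and positive.
\end{prop}

\begin{proof}
In the model, $l(z)=\dim K/H$, $\rk(z)=\dim V_1$ and $\dim N=2\dim K/H+\dim V$. Hence $\beta(z)=(\dim N-\dim V_0)/4$. The quotient $Z/K$ is locally $(V_0\times C)/H$, where $C=V_1\cap J^{-1}(0)$ is a cone. If $C=\{0\}$, then $\dim V_0=d$. If not, $C/H$ has positive dimension and $\dim V_0<d$. So $\beta=(\dim N-d)/4$, and $E_0$ is the set where $C=\{0\}$. This set contains the principal points, and $l$ is locally constant on it. Thus $\kappa=0$.

By Proposition \ref{prop:order}, the measures $t^\beta e^{-\pi t|\xi|^2}dz$ have bounded mass. Any weak limit is supported by $Z$.

Near a point of $E_0$ we have $|J(w)|\asymp|w|^2$ on $V_1$. Rescale $\eta$ by $t^{-1/2}$ and $w$ by $t^{-1/4}$. By dominated convergence, the limit is there the product of the Riemannian measure of $K/H$, the Liouville measure of $V_0$ and the constant $\int_{V_1}e^{-\pi|J|^2}$. The non-principal points of $E_0$ are negligible for this measure. The constant is locally constant on the principal stratum, hence constant.

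Near a point $z\notin E_0$, keep in (\ref{eq:dyadic}) only the terms with $j\geqslant j_0$. They show that the limit gives a mass $\bigo(16^{-j_0(\beta(z)-\beta)})$ to the region $|w|<2^{-j_0}\varepsilon$. So it gives no mass to $\{w=0\}$. Countably many such sets cover $Z\setminus E_0$. The limit is therefore unique, and its total mass is as stated.
\end{proof}

\section{Asymptotic behavior of $Z_k(S)$}\label{sec:proof}

\subsection{Proof of Theorem \ref{theo:main}}

By Lemma \ref{lem:H1}, only finitely many $\theta\in\alc$ are such that $\exp\theta$ is conjugate to some $\rho(h)$. Call them special. For each $\theta\in\alc$ choose a ball centered at $\theta$, small enough for Proposition \ref{prop:int}, whose closure contains no special point other than $\theta$. If $c>0$ and $\theta^*\neq\theta$, choose instead a ball that misses the fixed points of $*$. Such a ball does not contribute to (\ref{eq:Z}).

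Extract a finite cover of $\alc$, and take a subordinate partition of unity made of restrictions of functions invariant under the affine Weyl group. Each special point is the center of one of the balls, and the corresponding function equals $1$ near it. Proposition \ref{prop:int} gives
$$Z_k(S)=\sum_{x\in X}e^{2\pi ik\CS(x)}I_x(k)+\bigo(k^{-\infty}),$$
with $f_0=1$ on $\hat x$. We define $Z_x(k)$ as the asymptotic expansion of $I_x(k)$.

By Lemma \ref{lem:quad}, Proposition \ref{prop:order} applies to $Z=\hat x$, and
$$\tfrac12(\dim N-D)-\beta(\rho)=n_0(\rho)-\tfrac14\rk(\rho)=n(\rho).$$
A larger $l$ means a smaller $n_0$. Hence $\frac12(\dim N-D)-\beta=n(x)$ and $\kappa=\kappa(x)$. Since the Laplace integral has an expansion, the limit
$$C(x)=\lim_{t\to+\infty}t^\beta(\log t)^{-\kappa}\int_{U_x}e^{-\pi t|\xi|^2}dz$$
exists, and it is finite and positive by Proposition \ref{prop:order}.

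The measure $e^{-\pi t|\xi|^2}dz$ concentrates on $\hat x$, where $f_0=1$. So the limit is unchanged when we insert the amplitude $f_0$. The amplitudes $f_1,f_2,\dots$ give integrals that are $\bigo(t^{-\beta}(\log t)^\kappa)$, and they come with negative powers of $k$. Substituting $t=ik/e$ in the expansions, we find that $Z_x(k)$ begins with $a(x)k^{n(x)}(\log k)^{\kappa(x)}$, where
\begin{equation}\label{eq:a}
a(x)=\tau(x)\,(i/e)^{\frac D2-\beta}\,C(x)/\vol K\neq0 .
\end{equation}
\qed

\subsection{Proof of Theorem \ref{theo:or}}

Let $c=0$. Then $(N,\Phi)$ is a quasi-Hamiltonian $K$-space, and its quotient carries the Atiyah-Bott form \cite{AMM}. Near $\Phi^{-1}(1)$, the map $\xi$ is the moment map of a symplectic form, which coincides with the quasi-Hamiltonian form at the points of $\Phi^{-1}(1)$. By \cite{AMW}, its Liouville measure coincides with $dz$ at these points. The symplectic slice at $\rho$ is $\ker d_\rho\xi$ modulo the tangent space of the orbit, that is $H^1(\Pi,\kk)$.

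We may thus compute $C(x)$ with Proposition \ref{prop:moment}. At a principal point, $\rk(\rho)=h^1-d$ and $\beta=\frac12(D-h^0)+\frac14\rk(\rho)$. This gives the value of $n(x)$, and turns (\ref{eq:a}) into (\ref{eq:main}).

It remains to show that $Z_x$ is a Laurent series in $k^{-1/2}$. Assume $q\geqslant2$. Write $\tilde K=K'\times\mathfrak z$, with $K'$ compact and simply connected, and $\tg=\tg'\oplus\mathfrak z$. The fibers of $\tilde\Phi$ are connected, by the connectedness theorem of \cite{AMM} applied to $K'$. So $\hat x=\tilde\Phi^{-1}(1)$, and $I_x$ is obtained from (\ref{eq:exact}) by replacing $\Psi_k$ with the part $\Psi_k^0$ of $\Psi_k'$ supported near the identity.

The $\mathfrak z$-component $\zeta''$ of $\tilde\Phi_\zeta$ is constant, and is a fixed vector divided by $k$. Expand the restriction of $\Psi_k^0$ to $K'\times\{\zeta''\}$ in characters of $K'$. Use the Weyl integration formula, Lemma \ref{lem:frob} for $K'$, and the last assertion of Lemma \ref{lem:fiber}. We find that $I_x$ is an integer power of $k$ times a linear combination of integrals
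$$\int_{\tg'}\mathcal B(v+v'/k-\xi)\,\mathcal A_{\delta_K}(\xi)\,\Psi_k^0(\exp(\xi+\zeta''))\,d\xi,\qquad \mathcal B(\xi)=\sum_\mu\frac{e^{2\pi i\la\mu,\xi\ra}}{\varpi_K(\mu)^{m+1}}.$$
Here $v,v'\in\tg'$ are fixed, and $\mu$ runs over the regular weights of $K'$.

The function $\mathcal B$ is piecewise polynomial on a locally finite polyhedral subdivision. Indeed $\sum_{j\neq0}e^{2\pi ijt}/(2\pi ij)=\frac12-t$ on $]0,1[$. So, up to a constant, $\mathcal B$ is the push-forward of the density $\prod(\frac12-t_i)\,dt$ on a cube by the map $t\mapsto\sum t_i\alpha_i^\vee$, taken modulo the coroot lattice of $K'$. In this sum each positive coroot appears $m+1\geqslant1$ times.

Translate $\xi$ by $v'/k$. If $\varepsilon$ is small, each integral becomes $k^{D/2}$ times a finite sum of integrals, over cones with vertex $0$, of a symbol times $e^{-\pi ik|\xi|^2/e}$. In polar coordinates these have expansions in powers of $k^{-1/2}$. \qed

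\section{Geometric interpretation of the singular terms}\label{sec:ex}

In this section $G=\op{SU}(2)$. Let $\alpha$ be the positive root, so that $|\alpha|^2=2$ and $\vol T=\sqrt2$.

\subsection{Proof of Proposition \ref{prop:sing}}

Here $K=L_1=G$, $u_1\in\Lambda$ and $\tau=\tau(x)=\pm a_1^{-3/2}$. Put $b=g-1$. The part of $Z_k(\psi)$ that corresponds to $x$ is, apart from the factor $e^{2\pi ik\CS(x)}$,
$$\tau\,(2k)^b\Bigl(\frac k{2\pi}\Bigr)^{2b}\sum_{\ell\geqslant1}\ell^{-2b}F(\ell),\qquad F(\ell)=\phi(\ell/k)\,e^{\pi ie\ell^2/2k},$$
where $\phi$ is smooth and even, has small support, and satisfies $\phi(0)=1$.

The Fourier transform of $F$ is $\bigo(k^{-\infty})$ outside a small neighborhood of $0$. There the Bernoulli series $\sum_{\ell\neq0}\ell^{-2b}e^{2\pi i\ell\xi}$ differs by a polynomial from the Fourier transform of the finite part of $\ell^{-2b}$. So, up to $\bigo(k^{-\infty})$, the sum over $\ell$ is a combination of derivatives of $F$ at $0$, plus the finite part of $\int_0^\infty\ell^{-2b}F(\ell)\,d\ell$. The derivatives are polynomials in $1/k$. The integral has an expansion in the powers $k^{\frac12-b-j}$, $j\geqslant 0$, which starts with $\frac12\Gamma(\frac12-b)(-\pi ie/2k)^{b-\frac12}$. The non-integer part of $Z_x$ therefore starts with $b_0k^{2g-3/2}$, where
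\begin{equation}\label{eq:b0}
b_0=\tau\,(i/e)^{\frac12-b}\,2^{b-1}(2\pi)^{-2b}\,\Gamma(\tfrac12-b)\,(\pi/2)^{b-\frac12}.
\end{equation}

Now let $\rho\in x$ be abelian and not central. Then $H=T$ and $h^0=1$. The space $V_0$ is the first cohomology of the base with coefficients in $\tg$. It has dimension $2g$ and is tangent to the abelian stratum $T^{2g}/\Z_2$, whose volume is $2^b$. By Hodge theory $V_1=\C^b\oplus\C^b$, with
$$J(w,w')=\pi\bigl(|w|^2-|w'|^2\bigr)\alpha .$$
Hence $\rk(\rho)=4b$ and $n(\rho)=2g-\frac32$.

We define the finite part of $\int_{V_1}e^{-\pi|J|^2}$ as the constant term, when $\varepsilon\to0$, of
$$\int_{V_1}e^{-\pi|J|^2-\varepsilon\pi(|w|^2+|w'|^2)}dw\,dw'=\frac1{\sqrt2}\int_\R\frac{e^{-\pi y^2/2}\,dy}{(\varepsilon^2+4\pi^2y^2)^b}.$$
The equality comes from writing $e^{-\pi|J|^2}$ as a Fourier integral. The constant term is $2^{-1/2}(2\pi)^{-2b}\Gamma(\frac12-b)(\pi/2)^{b-\frac12}$. Inserting these values in (\ref{eq:main}) gives (\ref{eq:b0}). \qed

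\medskip
In modulus, (\ref{eq:b0}) is
$$2^{-1/2}\pi^{1-g}a_1^{-g}|b_1|^{g-3/2}\frac{(g-1)!}{(2g-2)!}.$$
This is half of the value printed in \cite{Ch}. Applying the stationary phase lemma of \cite{Ch} to the coefficients computed there also gives our value.

\subsection{A degenerate component}

Take $g=c=0$, an odd $q\geqslant3$, and $(a_j,b_j)=(q,1)$ for all $j$, so that $e=-1$. Let $\rho(h)=1$ and $\rho(Q_j)=-\op{diag}(e^{i\pi/q},e^{-i\pi/q})$. On the unit sphere $\op{SU}(2)$, a product of $q$ elements at distance $\pi/q$ from $1$ can reach $-1$ only if they are all equal. So $\{\rho\}$ is a component $x$.

For an orientable base we have $h^1-2h^0=\dim N-2D$. Here this gives $h^0=1$, $h^1=2q-4$ and $d=0$. The exponent of Freed and Gompf is $q-\frac52$, whereas $n(x)=\frac12(q-3)$.

Every component $x'$ of $\mo(S)$ satisfies $n(x')=\frac14(d+\dim N-2D)\leqslant q-3$. Indeed, $\dim N\leqslant2q$ and $d\leqslant2q-6$ when $K=G$, while $N$ is a point when $K=T$. So $Z_k(S)=\bigo(k^{q-3})$, and the predicted order $k^{q-5/2}$ does not occur.

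\subsection{A logarithm}

Take $c=1$ and two fibers of type $(2,1)$. Identify $\op{SU}(2)$ with the unit quaternions. If $\rho(h)\neq-1$, then $\dim N=D$, so that $n(\rho)\leqslant0$. If $\rho(h)=-1$, then $\dim N=7$. In that case the cokernel of $d\xi$ consists of the vectors fixed by $Q_1$ and $Q_2$ and reversed by $Y_1$. It vanishes, and then $n=n_0=\frac12$, except on the orbit of
$$\rho_0:\qquad Q_1=Q_2=\mathbf i,\quad Y_1=\mathbf j .$$
At $\rho_0$ the cokernel is a line, $h^0=0$ and $h^1=2$. The representations with $Q_1=Q_2=\mathbf i$ and $Y_1=\mathbf j\cos t+\mathbf i\sin t$ tend to $\rho_0$ and have a smaller $n_0$. By Lemma \ref{lem:quad}, the cup product at $\rho_0$ is therefore an indefinite form of rank $2$, and $n(\rho_0)=\frac12$.

The component of $\rho_0$ thus has $n(x)=\frac12$ and $\kappa(x)=1$, and all other components are of lower order. Hence $|Z_k(S)|\sim Ck^{1/2}\log k$ with $C>0$. In particular, the logarithms in Theorem \ref{theo:main} cannot be dispensed with.

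\end{document}
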